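\documentclass[twoside,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Ratios and zeros of Macdonald functions of complex order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hamana and Matsumoto decomposed the ratio $K_{\nu+1}/K_\nu$ of Macdonald
functions of real order into a sum over the zeros of $K_\nu$ and an integral.
We extend the decomposition to $K_\mu/K_\nu$ for all complex $\mu$ and $\nu$,
and determine which zeros enter it. For $\RE\nu>0$ the $k$-th zero in the lower
half plane is a conformal map of an unbounded domain of orders onto that half
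plane, and these domains are nested. The number of such zeros differs from an
elementary function of $\nu$ by less than $1$, and the constant $1$ is best
possible.
\end{abstract}

\section{Introduction}

Ratios of the Macdonald functions $K_\nu$ give the Laplace transforms of hitting
times of Bessel processes and of the mean volume of the Wiener sausage.
Ismail \cite{I} represented $(K_{\nu+1}/K_\nu)(\sqrt z)$ as a Stieltjes
transform. Hamana and Matsumoto \cite[Theorem 2.1]{HM} showed that, for real
$\nu$, the ratio $K_{\nu+1}/K_\nu$ is the sum of an elementary term, finitely
many partial fractions and one integral. The cases of integer and half-integer
order are in \cite{ZT} and \cite{H}, and a decomposition of the same kind is
used for nonreflecting boundary conditions in \cite{AGH}. The behavior of the
formula and of its poles as $\nu$ moves on the real line is studied in
\cite{HMS}.

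The purpose of this article is to remove the assumption that the order is real.
We obtain one formula which holds for every $\nu\in\mathbb C$. It covers the
imaginary orders, for which there are infinitely many poles, and the orders for
which a pole lies on the path of integration.

The main difficulty is to say what the poles are. For real order their number is
given by a theorem of Macdonald (cf. \cite[pp.511--513]{W}). For imaginary order
the zeros are positive, see \cite{FS1} and, for their asymptotics, \cite{D}.
The zeros in $\nu$ for a fixed argument are treated in \cite{C,KRG,MK}. For
general complex order the closest work is that of Ferreira and Sesma \cite{FS2},
who gave approximations for small and large $|\nu|$ and followed the first three
zeros numerically. They observed that the $k$-th zero leaves the principal sheet
when $|\nu|$ falls below a critical value, which depends on $\arg\nu$ and
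increases with $k$. We know of no proof of this, and of no counterpart of
Macdonald's theorem for complex order.

We prove that the critical values exist and that they determine the number of
zeros exactly. We then locate them uniformly in $k$ and $\arg\nu$. Let
$\RE\nu>0$. The curve
\[
x\mapsto\frac\nu2+\frac i\pi\biggl\{\sqrt{\nu^2+x^2}
+\nu\log\frac x{\nu+\sqrt{\nu^2+x^2}}\biggr\},\quad x>0,
\]
meets the real axis at one point $\varLambda(\nu)$. We show that the number of
zeros of $K_\nu$ in the lower half plane is always
$\lfloor\varLambda(\nu)\rfloor$ or $\lceil\varLambda(\nu)\rceil$.

The decomposition is proved by contour integration, as in \cite{HM}. The study
of the zeros uses Green's identity in the manner of Hille \cite{Hi}, Watson's
formula for the derivative of a real zero with respect to the order
\cite[p.508]{W}, and Olver's method for bounding the error of the
Liouville--Green approximation \cite[Chapter 6]{O}. The key point is that
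Watson's integral has positive real part for complex order and argument.

Section 2 contains the decomposition. In Section 3 we describe the zeros as
functions of the order, and in the final Section 4 we estimate their number.

\section{Ratios of Macdonald functions}

Let $D=\{z\neq0\,;\,|\arg z|<\pi\}$. We denote by $\overline D$ the union of $D$
and the two edges $\arg z=\pm\pi$, which are regarded as distinct. We first
collect some standard formulae (cf. \cite{O,W}). We have $K_{-\nu}=K_\nu$,
$K_{\bar\nu}(\bar z)=\overline{K_\nu(z)}$ and
\begin{align}
&K_\nu(xe^{\pm i\pi})=e^{\mp i\pi\nu}K_\nu(x)\mp i\pi I_\nu(x),\quad x>0,
\label{cont}\\
&2\nu K_\nu(z)=\varGamma(1+\nu)\Bigl(\frac2z\Bigr)^{\nu}f_{-\nu}(z)
-\varGamma(1-\nu)\Bigl(\frac2z\Bigr)^{-\nu}f_\nu(z),\quad\nu\notin\mathbb Z,
\label{series}
\end{align}
where
\[
f_\nu(z)=\varGamma(1+\nu)\Bigl(\frac2z\Bigr)^\nu I_\nu(z)
=\sum_{n=0}^\infty\frac{(z/2)^{2n}}{n!\,(1+\nu)\cdots(n+\nu)}.
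\]
Uniformly in $\overline D$ and locally uniformly in $\nu$,
\begin{equation}
\begin{split}
&K_\nu(z)=\sqrt{\frac\pi{2z}}e^{-z}
\biggl\{1+\frac{4\nu^2-1}{8z}+\cdots\biggr\},\quad z\to\infty,\\
&K_\nu(z)=\frac{\varGamma(\nu)}2\Bigl(\frac2z\Bigr)^\nu\{1+o(1)\},
\quad z\to0,\ \RE\nu>0,
\end{split}
\label{asy}
\end{equation}
the first line being a complete asymptotic expansion. As $z\to0$, we have
$K_0(z)=\log(2/z)-\gamma+o(1)$ with Euler's constant $\gamma$ and, for real
$\tau\neq0$,
\begin{equation}
K_{i\tau}(z)=\frac{|\varGamma(1+i\tau)|}\tau
\sin\Bigl\{\tau\log\frac2z+\arg\varGamma(1+i\tau)\Bigr\}+O(z^2).
\label{imag}
\end{equation}

Let $Z(\nu)$ be the set of zeros of $K_\nu$ in $\overline D$. They are simple.
The set is finite if $\RE\nu\neq0$ or $\nu=0$. Otherwise, by \eqref{imag} and
Rouch\'e's theorem, it is a sequence which tends to $0$ geometrically. We give
a zero the weight $\chi(z)=1$ if it is in $D$ and $\chi(z)=1/2$ if it is on an
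edge, and set $N(\nu)=\sum_{z\in Z(\nu)}\chi(z)$. For real $\nu$ this is the
number $N(\nu)$ of \cite{HM}. For $x>0$ we put
\[
G_\nu(x)=K_\nu(xe^{i\pi})K_\nu(xe^{-i\pi})
=K_\nu(x)^2+\pi^2I_\nu(x)^2+2\pi\sin(\pi\nu)K_\nu(x)I_\nu(x).
\]
Principal values below are taken at the zeros of $G_\nu$, if there are any.

\begin{thm}\label{T1}
Let $\nu\in\mathbb C$ and $w\in D\setminus Z(\nu)$.

\noindent{\rm(1)} We have
\begin{equation}
w\frac{K_{\nu+1}(w)}{K_\nu(w)}=w+\nu+\frac12
+\sum_{z\in Z(\nu)}\frac{\chi(z)z}{z-w}
-\pv\int_0^\infty\frac{\cos(\pi\nu)\,dx}{(x+w)G_\nu(x)}.
\label{main}
\end{equation}
{\rm(2)} Suppose that $\RE\nu\neq0$ or $\nu=0$. Put $\nu^+=\nu$ if $\RE\nu>0$
and $\nu^+=0$ otherwise. Then
\begin{align}
&\frac{K_{\nu+1}(w)}{K_\nu(w)}=1+\frac{2\nu^+}w
+\sum_{z\in Z(\nu)}\frac{\chi(z)}{z-w}
+\pv\int_0^\infty\frac{\cos(\pi\nu)\,dx}{x(x+w)G_\nu(x)},\label{old}\\
&N(\nu)=2\nu^+-\nu-\frac12+\pv\int_0^\infty\frac{\cos(\pi\nu)\,dx}{xG_\nu(x)}.
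\label{index}
\end{align}
\end{thm}

For real $\nu$, \eqref{old} gives all the cases of \cite[Theorem 2.1]{HM}. For
imaginary $\nu\neq0$ the sum in \eqref{old} diverges, so that the form
\eqref{main} is needed. We derive Theorem \ref{T1} from the following extension
of \cite[Theorem 2.5]{HM}.

\begin{thm}\label{T2}
Let $\mu,\nu\in\mathbb C$ and let $m\geqq0$ be an integer with
$m+1>|\RE\mu|-|\RE\nu|$. Let $P$ be the polynomial part of the asymptotic
expansion of $z^mK_\mu(z)/K_\nu(z)$ at infinity. For $w\in D\setminus Z(\nu)$,
\[
\begin{split}
w^m\frac{K_\mu(w)}{K_\nu(w)}=P(w)
&+\sum_{z\in Z(\nu)}\frac{\chi(z)z^m}{z-w}\frac{K_\mu(z)}{K_{\nu+1}(z)}\\
&+(-1)^m\pv\int_0^\infty\frac{x^mH_{\mu,\nu}(x)}{(x+w)G_\nu(x)}dx,
\end{split}
\]
where the sum converges absolutely and
\[
H_{\mu,\nu}=\cos(\pi\nu)I_\mu K_\nu-\cos(\pi\mu)K_\mu I_\nu
+\frac{\sin\pi(\mu-\nu)}\pi K_\mu K_\nu.
\]
\end{thm}

\begin{proof}
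Set $f(z)=z^mK_\mu(z)/K_\nu(z)-P(z)$. We integrate $f(z)/2\pi i(z-w)$ over the
boundary of $\{z\in\overline D\,;\,\varepsilon\leqq|z|\leqq R\}$, avoiding the
zeros on the edges by small semicircles in $D$. At a zero $z$ we have
$K_\nu'(z)=-K_{\nu+1}(z)$, so the residue of $f$ is
$-z^mK_\mu(z)/K_{\nu+1}(z)$. In the limit each semicircle contributes minus
one half of the residue of $f(z)/(z-w)$. By \eqref{cont},
\[
f(xe^{i\pi})-f(xe^{-i\pi})=-2\pi i(-x)^m\frac{H_{\mu,\nu}(x)}{G_\nu(x)}.
\]
Thus the residue theorem gives the formula, up to the two circles.

Since $f(z)=O(1/z)$ at infinity, the large circle is negligible. Near $0$ we
have $|K_\nu(z)|\geqq c|z|^{-|\RE\nu|}$ with some $c>0$, both on the edges and
on a sequence of circles $|z|=\varepsilon_n\to0$. For imaginary $\nu\neq0$ this
follows from \eqref{imag}, if the sine is $\pm1$ at $z=\varepsilon_n$. Also
$K_\mu(z)=O(|z|^{-|\RE\mu|}\log|z|)$. By the condition on $m$, the small circles
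are negligible and the integral converges at $0$. Finally, for imaginary
$\nu\neq0$, \eqref{series} shows that $|zK_\nu'(z)|\to|\varGamma(1+\nu)|$ along
the zeros, so the terms of the sum decrease geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\mu=\nu+1$ and $m=1$. Then $P(w)=w+\nu+1/2$ by \eqref{asy}, and
$H_{\nu+1,\nu}(x)=\cos(\pi\nu)/x$ since $I_{\nu+1}K_\nu+K_{\nu+1}I_\nu=1/x$.
This gives \eqref{main}. In the case (2), $1/xG_\nu(x)$ is integrable at $0$ and
the left hand side of \eqref{main} tends to $2\nu^+$ as $w\downarrow0$. This
gives \eqref{index}. Subtracting the limiting identity from \eqref{main}, we
obtain \eqref{old}.
\end{proof}

\section{The zeros as functions of the order}

From now on we write $\nu=\sigma+i\tau=re^{i\varphi}$. The zeros for imaginary
order are positive (see Lemma \ref{L1}), and $K_{-\nu}=K_\nu$. Hence it remains
to describe $Z(\nu)$ for $\sigma>0$.

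\begin{thm}\label{T3}
There are real analytic functions $0<r_1<r_2<\cdots$ on $(-\pi/2,\pi/2)$, with
$r_k(0)=2k-1/2$ and $r_k(\varphi)/\cos\varphi\to k$ as $\varphi\uparrow\pi/2$,
such that the following hold for
\[
\mathcal C_k=\{re^{i\varphi}\,;\,r=r_k(\varphi)\},\quad
\varOmega_k=\{re^{i\varphi}\,;\,r>r_k(\varphi)\}.
\]
{\rm(1)} For each $k$ there is a conformal map $z_k$ of $\varOmega_k$ onto the
lower half plane, and $\RE(z_k'/z_k)>0$. In particular $|z_k|$ increases with
$\sigma$, and $\arg z_k$ increases with $\tau$.

\noindent{\rm(2)} For $\sigma>0$ the zeros of $K_\nu$ in $D$ are the points
$z_k(\nu)$ with $\nu\in\varOmega_k$ and the points $\overline{z_k(\bar\nu)}$
with $\bar\nu\in\varOmega_k$. These points are distinct.

\noindent{\rm(3)} For $\sigma>0$, $K_\nu$ has one zero on the lower edge if
$\nu\in\bigcup_k\mathcal C_k$, and none otherwise. The same holds for the upper
edge with $\bar\nu$ in place of $\nu$.

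\noindent Consequently $N(\nu)=n(\nu)+n(\bar\nu)$, where
\[
n(\nu)=\#\{k\,;\,r_k(\varphi)<r\}+\frac12\#\{k\,;\,r_k(\varphi)=r\}.
\]
\end{thm}

The case $\varphi=0$ contains Macdonald's theorem. We prepare three lemmas.

\begin{lemma}\label{L1}
{\rm(1)} If $\sigma>0$, then $I_\nu$ and $K_\nu$ have no positive zero, and
$K_\nu$ has at most one zero on each edge.

\noindent{\rm(2)} Every zero of $K_{i\tau}$ in $\overline D$ lies in the
interval $(0,|\tau|)$.
\end{lemma}

\begin{proof}
The functions $I_\nu(x)$, $K_\nu(x)$ and $K_\nu(xe^{\pm i\pi})$ solve
$(xu')'=(x+\nu^2/x)u$. Hence they satisfy
\begin{equation}
\bigl[xu'\bar u\bigr]_a^b
=\int_a^b\Bigl(x|u'|^2+x|u|^2+\frac{\nu^2}x|u|^2\Bigr)dx.
\label{green}
\end{equation}
If $\sigma>0$, then $\nu^2\notin(-\infty,0]$ and the integral is not $0$.
We get (1) by taking zeros for $a$ and $b$, allowing $a=0$ for $I_\nu$ and
$b=\infty$ for $K_\nu$. Likewise a positive zero of $K_{i\tau}$ is less than
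$|\tau|$.

Let $0<\theta\leqq\pi$, $u(x)=K_{i\tau}(xe^{-i\theta})$ and
$j=\IM(xu'\bar u)$. Then $j'=-x|u|^2\sin2\theta$. If $\theta<\pi/2$, then $j$
strictly decreases to $j(\infty)=0$. If $\theta\geqq\pi/2$, then $j$ is
non-decreasing, and the expansion at $0$ gives
\[
j(0+)=\frac{\pi\sinh2\theta\tau}{2\sinh\pi\tau}>0,
\]
which is read as $\theta$ when $\tau=0$. In both cases $j>0$, so $u$ has no
zero. The upper half plane follows by conjugation.
\end{proof}

Let $S=\{z\in\overline D\,;\,-\pi\leqq\arg z\leqq0\}$. For $z\in S$ and
$\sigma\geqq0$ we set
\[
F(\nu,z)=2\int_0^\infty K_0(2iz\sinh t)e^{-2\nu t}dt,
\]
where $\arg(iz)=\arg z+\pi/2$. Since $|K_0(w)|\leqq C|w|^{-1/2}$ for
$\RE w\geqq0$, the function $F$ is continuous, is holomorphic in each variable
in the interior, and satisfies $|F|\leqq C'|z|^{-1/2}$. A dot will denote
$\partial/\partial\nu$.

\begin{lemma}\label{L2}
Let $z\in S$ and $\sigma\geqq0$.

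\noindent{\rm(1)} If $K_\nu(z)=0$, then $\dot K_\nu(z)=-zF(\nu,z)K_\nu'(z)$.
If moreover $\nu=i\tau$ with $\tau>0$, then $iF(\nu,z)>0$.

\noindent{\rm(2)} If $\sigma>0$, then $\RE F(\nu,z)>0$.

\noindent{\rm(3)} If $\arg z=-\pi$, then $\IM\{\nu F(\nu,z)\}>0$, provided that
either $\sigma>0$ and $\tau\geqq0$, or $\sigma\geqq1$.
\end{lemma}

\begin{proof}
Watson's formula \cite[p.444]{W} is
\[
J_\nu(w)\dot Y_\nu(w)-Y_\nu(w)\dot J_\nu(w)
=-\frac4\pi\int_0^\infty K_0(2w\sinh t)e^{-2\nu t}dt,\quad\RE w>0.
\]
Both sides are entire in $\nu$. We put $w=iz$ and use
$J_\nu(iz)=e^{i\pi\nu/2}I_\nu(z)$ and
$(J_\nu+iY_\nu)(iz)=(2/\pi i)e^{-i\pi\nu/2}K_\nu(z)$. By continuity we get, on
the whole of $S$,
\begin{equation}
F=I_\nu\dot K_\nu-K_\nu\dot I_\nu-i\pi I_\nu K_\nu.
\label{F}
\end{equation}
At a zero of $K_\nu$ the Wronskian gives $I_\nu=-1/zK_\nu'$, and the first
assertion of (1) follows. For $\nu=i\tau$ the zero $z$ is positive. Integrating
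$\{x(K_\nu\dot K_\nu'-K_\nu'\dot K_\nu)\}'=2\nu K_\nu^2/x$ over $(z,\infty)$,
we obtain
\[
iF(i\tau,z)=\frac{2\tau}{\{zK_{i\tau}'(z)\}^2}
\int_z^\infty\frac{K_{i\tau}(x)^2}xdx>0.
\]

Let $x>0$, $\nu=it$ with $t\in\mathbb R$, and
$\varDelta=I_{-\nu}(x)-I_\nu(x)=(2/\pi)\sin(\pi\nu)K_\nu(x)$. Adding to
\eqref{F} its complex conjugate, we find
\[
2\RE F(it,x)=K_\nu\dot\varDelta-\varDelta\dot K_\nu+i\pi\varDelta K_\nu
=2e^{-\pi t}K_{it}(x)^2.
\]
Since $F(\nu,xe^{-i\pi})=\overline{F(\bar\nu,x)}$, we also have
$\RE F(it,xe^{-i\pi})=e^{\pi t}K_{it}(x)^2$. By \eqref{series} this is
$O(1/|t|)$. Now $F$ is bounded in $\nu$ and tends to $0$ as $\nu\to+\infty$.
Hence Poisson's formula yields
\begin{equation}
F(\nu,xe^{-i\pi})=\frac1\pi\int_{-\infty}^\infty
\frac{e^{\pi t}K_{it}(x)^2}{\nu-it}dt,\quad\sigma>0.
\label{herg}
\end{equation}
This proves (2) on the two boundary rays of $S$. For $\eta>0$ the harmonic
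function $\RE\{F+\eta(iz)^{-3/4}\}$ of $z$ is positive on these rays and near
$0$, and tends to $0$ at infinity. Letting $\eta\to0$, we get (2) from the
minimum principle.

From \eqref{herg} we deduce
\[
\IM(\nu F)=\frac\sigma\pi\int_0^\infty tK_{it}(x)^2
\biggl\{\frac{e^{\pi t}}{\sigma^2+(\tau-t)^2}
-\frac{e^{-\pi t}}{\sigma^2+(\tau+t)^2}\biggr\}dt.
\]
The term in braces is positive if $\tau\geqq0$. It is also positive if
$\sigma\geqq1$, because $u\mapsto\log(\sigma^2+u^2)$ has Lipschitz constant
$1/\sigma<\pi$.
\end{proof}

By \eqref{series}, a zero with $\IM\nu>0$ and $f_{\pm\nu}(z)\neq0$ is
characterized by
\begin{equation}
\varTheta(\nu,z):=\frac1{2i}\biggl\{
\log\frac{\varGamma(1+\nu)}{\varGamma(1-\nu)}+2\nu\log\frac2z
+\log\frac{f_{-\nu}(z)}{f_\nu(z)}\biggr\}\in\pi\mathbb Z.
\label{theta}
\end{equation}
The first logarithm is taken holomorphic in $\IM\nu>0$ with limit $0$ at
$\nu=0$.

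\begin{lemma}\label{L3}
There are injective holomorphic functions $\nu_1,\nu_2,\dots$ on $S$ such that,
for every $z\in S$, the points $\pm\nu_k(z)$ are distinct and are all the zeros
of $\nu\mapsto K_\nu(z)$. We have $\nu_k(x)=i\tau_k(x)$ with $\tau_k(x)>x$ for
$x>0$, and $\RE\nu_k(z)>0$ for $\arg z<0$. Moreover
\begin{equation}
z\nu_k'(z)=\frac1{F(\nu_k(z),z)},\qquad
\frac{ik\pi}{\nu_k(z)}=\log\frac2z-\gamma+o(1)\quad\text{as $z\to0$}.
\label{nuk}
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{L1} and \ref{L2} and the evenness in $\nu$, we have
$\dot K_\nu(z)\neq0$ at every zero with $z\in S$. So each zero in $\nu$ is
locally a holomorphic function of $z$. We show that it cannot tend to infinity
while $z$ moves in a compact subset of $S$.

For a large integer $n$ consider the rectangle $|\sigma-n|\leqq1/2$,
$|\tau|\leqq1$. On its boundary \eqref{series} shows that the entire function
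$2(z/2)^\nu K_\nu(z)/\varGamma(\nu)$ of $\nu$ tends to $1$ uniformly as
$n\to\infty$. By the maximum principle the same holds inside. So there are no
large zeros with $|\tau|\leqq1$, and we may assume that the moving zero
satisfies $\tau\geqq1$. In this half plane $f_{\pm\nu}(z)\to1$ as
$|\nu|\to\infty$, and Stirling's formula gives
$|\varTheta|\sim|\nu|\log|\nu|$. But $\varTheta$ is constant along a path of
large zeros by \eqref{theta}. Hence the zero stays bounded.

Thus every zero can be continued along every path in $S$, which is simply
connected. It follows that the set of zeros is a disjoint union of graphs over
$S$. For $x>0$ the zeros are $\pm i\tau_k(x)$ with
$x<\tau_1(x)<\tau_2(x)<\cdots$ by Lemma \ref{L1}. We let $\nu_k$ be the
continuation of $i\tau_k$. Lemma \ref{L2} (1) gives $\tau_k'>0$, so
$\RE\nu_k>0$ just below the positive axis. By Lemma \ref{L1} (2) this
inequality persists for $\arg z<0$, and Lemma \ref{L2} (1) gives the first
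formula in \eqref{nuk}. In the variable $\log z$ the set $S$ is a strip, and the
derivative of $\nu_k$ has positive real part except on the upper side.
Integration along segments, together with $\tau_k'>0$, shows that $\nu_k$ is
injective.

Put $\nu=w/\log(2/z)$. By \eqref{series}, $\nu K_\nu(z)\to\sinh w$ as $z\to0$ in
$S$, locally uniformly in $w$. Hurwitz's theorem shows that there are infinitely
many $\nu_k$ and that $\nu_k(z)\log(2/z)\to ik\pi$, first for $z>0$ and then, by
continuity, in $S$. Hence $\varTheta(\nu_k(z),z)=k\pi$ for small $z$. Since
$\varTheta=-i\nu\{\log(2/z)-\gamma+O(\nu^2)+O(z^2)\}$, we obtain the second
formula in \eqref{nuk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal C_k$ be the curve $x\mapsto\nu_k(xe^{-i\pi})=re^{i\varphi}$,
$x>0$. As $x\to0$, \eqref{nuk} gives
\begin{equation}
\frac{k\pi\sin\varphi}r=\log\frac2x-\gamma+o(1),\qquad
\frac{k\cos\varphi}r\to1.
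\label{start}
\end{equation}
So the curve starts from $0$, with $\varphi\to\pi/2$. By \eqref{cont}, and
because $I_\nu/K_\nu$ takes every positive value, a real $\nu>0$ admits a zero
on the lower edge if and only if $\nu=2j-1/2$ for an integer $j\geqq1$. By
Lemma \ref{L2} (2), $\sigma$ increases along $\mathcal C_k$. Hence
$\sigma\geqq3/2$ at every point of $\mathcal C_k$ with $\tau\leqq0$, and
Lemma \ref{L2} (3) applies on the whole curve. We get
\[
x\frac{d\varphi}{dx}=\IM\frac1{\nu F}<0.
\]

Let $\pi/2-\alpha$ be the limit of $\varphi$ as $x\to\infty$, so that
$\alpha\leqq\pi$. The function $\pi/2-\arg\nu_k(e^s)$ is bounded and harmonic
in the strip $-\pi<\IM s<0$. It vanishes on the upper side and is at most
$\alpha$ on the lower side. Therefore it is at most $\alpha|\IM s|/\pi$.
Comparing normal derivatives on the upper side, we obtain
$x\tau_k'(x)/\tau_k(x)\leqq\alpha/\pi$. Since $\tau_k(x)>x$ for all $x$, this
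forces $\alpha=\pi$. Thus $\mathcal C_k$ is the polar graph of a real analytic
function $r_k$ on $(-\pi/2,\pi/2)$.

The curves are disjoint by Lemmas \ref{L1} (1) and \ref{L3}, and \eqref{start}
gives their order, $r_1<r_2<\cdots$. The numbers $r_k(0)$ exhaust the values
$2j-1/2$, so $r_k(0)=2k-1/2$. This also proves (3).

Let $\varOmega$ be the image of the open lower half plane under $\nu_k$. It is a
domain in $\sigma>0$ which does not meet $\mathcal C_k$. If $\nu_k(z)$ tends to
a point with $\sigma>0$, then $z$ stays away from $0$ and $\infty$ by
\eqref{asy}, and cannot approach the positive axis. Hence the boundary of
$\varOmega$ in $\sigma>0$ is contained in $\mathcal C_k$, and $\varOmega$ is one
of the two sides of this curve. On $\mathcal C_k$ the inverse function $z_k$ of
$\nu_k$ satisfies $r\,\partial_r\arg z_k=\IM(\nu F)>0$. Hence
$\varOmega=\varOmega_k$. As $z_k'/z_k=F$, (1) follows from Lemma \ref{L2}.
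Finally (2) follows from Lemmas \ref{L1} (1) and \ref{L3} and conjugation.
\end{proof}

\section{The number of zeros}

For $\sigma>0$ and $x>0$ we set, with principal branches,
\[
p=\sqrt{\nu^2+x^2},\quad\xi(x)=p+\nu\log\frac x{\nu+p},\quad
\varPhi(x)=\frac{\pi\nu}2+i\xi(x).
\]
Then $x\xi'=p$, and $\arg p$ lies between $0$ and $\varphi$. Hence $\IM\varPhi$
increases from $-\infty$ to $\infty$ and vanishes at exactly one point $x_*$.
We define
\[
\varLambda(\nu)=\frac{\varPhi(x_*)}\pi.
\]
This function is continuous, $\varLambda(re^{i\varphi})=r\varLambda(e^{i\varphi})$,
and $\varLambda(\nu)=\nu/2$ for real $\nu$.

\begin{thm}\label{T4}
{\rm(1)} If $\nu\in\mathcal C_k$, then $k-1<\varLambda(\nu)<k$. For $k\geqq2$ we
even have $k-1/2<\varLambda(\nu)<k$. Moreover $\varLambda(\nu)\to k$ as
$\varphi\uparrow\pi/2$ on $\mathcal C_k$.

\noindent{\rm(2)} For every $\nu$ with $\sigma>0$,
\[
\lfloor\varLambda(\nu)\rfloor\leqq n(\nu)\leqq\lceil\varLambda(\nu)\rceil,
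\]
and $n(\nu)\leqq\lfloor\varLambda(\nu)+1/2\rfloor$ if $\varLambda(\nu)\geqq1$.
In particular,
\[
|n(\nu)-\varLambda(\nu)|<1,\qquad
|N(\nu)-\varLambda(\nu)-\varLambda(\bar\nu)|<2.
\]
The constant $1$ cannot be replaced by a smaller one.
\end{thm}

We need three lemmas, and begin with some notation. For $|\alpha|<\pi/2$ let
$L_\alpha(w)=\RE w+\tan\alpha\,\IM w$, so that
$|L_\alpha(w)|\leqq|w|/\cos\alpha$. Since
$\varPhi(x)-\varPhi(x_*)=i\int_{x_*}^xp\,dy/y$, for each $x$ there is an
$\alpha$ in the range of $\arg p$ between $x$ and $x_*$ such that
\begin{equation}
\pi\varLambda(\nu)=L_\alpha(\varPhi(x)).
\label{proj}
\end{equation}
With $\zeta=-i\nu$ and $\omega(x)=\int_0^x(p/\nu-1)dy/y$ we can also write
\begin{equation}
\frac{\varPhi(x)}\zeta=\log\frac{2r}x-1+i\Bigl(\varphi+\frac\pi2\Bigr)-\omega(x).
\label{Phi}
\end{equation}

\begin{lemma}\label{L4}
{\rm(1)} We have $\varLambda(\nu)>0$, and $\varLambda(\nu)\leqq\sigma/2$ if
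$\varphi\leqq0$.

\noindent{\rm(2)} If $|\varphi|\leqq\pi/4$, then
$\varLambda(\nu)\leqq1.122\,r$ and $\varLambda(\nu)\leqq1.587\,\sigma$.

\noindent{\rm(3)} If $\varphi<-\pi/4$, then
$\pi\varLambda(\nu)\leqq2r\cos^{3/2}\varphi$. In this case the point
$x_0=\sqrt{-\RE\nu^2}$ satisfies $\IM\varPhi(x_0)\leqq-\pi\varLambda(\nu)/2$,
and $|\arg p|\leqq\pi/4$ for $x\geqq x_0$.
\end{lemma}

\begin{proof}
We have $\RE\varPhi(x)=\pi\sigma/2+\int_x^\infty\IM p\,dy/y$. Hence
$\varLambda\geqq\sigma/2$ for $\varphi\geqq0$ and $\varLambda\leqq\sigma/2$ for
$\varphi\leqq0$. If $\varphi<0$, then $q=p/\nu$ has positive imaginary part and
\begin{equation}
\varPhi(x)=i\nu\Bigl(q-\frac12\log\frac{1+q}{1-q}\Bigr)
=\frac{ip^3}2\int_0^1\frac{\sqrt t\,dt}{tp^2-\nu^2}.
\label{turn}
\end{equation}
The denominator lies in the upper half plane, so $\varPhi(x)\neq0$. Therefore
$\varLambda$ never vanishes, and (1) follows by continuity.

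For (2) we may assume $0\leqq\varphi\leqq\pi/4$. Then $\RE(p/\nu)\geqq1$, which
gives $\RE\omega\geqq0$ and $|\omega|\leqq x^2/4r^2$. At $x=x_*$ the left hand
side of \eqref{Phi} is $\pi\varLambda(\sin\varphi+i\cos\varphi)/r$. The real
parts show that $x_*\leqq2r/e$. The imaginary parts then show that
$\pi\varLambda\cos\varphi\leqq(3\pi/4+e^{-2})r$, which implies (2).

For (3) put $\beta=\varphi+\pi/2\in(0,\pi/4)$ and $b=r^2\sin2\beta$. Then
$\nu^2=-x_0^2-ib$, so $\RE p^2\geqq0$ for $x\geqq x_0$, and $p^2=-ib$ at $x_0$.
By \eqref{turn},
\[
\varPhi(x_0)=\frac{e^{-i\pi/4}b^{3/2}}2\int_0^1\frac{\sqrt t\,dt}{x_0^2+ib(1-t)}
=e^{-i\pi/4}(U-iV),
\]
where $V>0$ and $0<U\leqq(\sqrt b/2)\arctan(b/x_0^2)=\beta\sqrt b$. Thus
$\IM\varPhi(x_0)\leqq-U/\sqrt2$ and $x_*>x_0$. Now \eqref{proj} gives
\[
\pi\varLambda\leqq\RE\varPhi(x_0)-\IM\varPhi(x_0)=\sqrt2\,U
\leqq2r\beta\sqrt{\sin\beta\cos\beta}.
\]
Since $\beta\sqrt{\cos\beta}\leqq\sin\beta=\cos\varphi$, both inequalities
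follow.
\end{proof}

By Lemma \ref{L1} we can write
\[
\frac{\pi I_\nu(x)}{K_\nu(x)}=e^{2\xi(x)+E(\nu,x)},
\]
where $E$ is continuous for $\sigma>0$, $x>0$ and is real for real $\nu$. The
ratio is asymptotic to $e^{2\xi}$ as $x\to\infty$, locally uniformly in $\nu$,
so that $E\to0$. By \eqref{cont}, $K_\nu(xe^{-i\pi})=0$ means
$\pi I_\nu(x)/K_\nu(x)=ie^{i\pi\nu}$. Hence $\varPhi+iE/2+\pi/4$ is a constant
multiple of $\pi$ along $\mathcal C_k$. Evaluating it at $\nu=2k-1/2$, we get
\begin{equation}
\varPhi(x)+\frac i2E(\nu,x)=\pi\Bigl(k-\frac14\Bigr),\quad
\nu=\nu_k(xe^{-i\pi}).
\label{quant}
\end{equation}

\begin{lemma}\label{L5}
If $\varphi\leqq\pi/4$ and $\varLambda(\nu)\geqq1$, then $|E(\nu,x)|<1.1$ for
all $x>0$.
\end{lemma}

\begin{proof}
The substitution $u=p^{-1/2}w$ turns the modified Bessel equation into
\[
\frac{d^2w}{d\xi^2}=(1+\psi)w,\qquad\psi=\frac{x^2(4\nu^2-x^2)}{4p^6}.
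\]
It has solutions $e^\xi a_1$ and $e^{-\xi}a_2$, where
\[
\begin{split}
&a_1(x)=1+\frac12\int_0^x\{1-e^{-2(\xi(x)-\xi(y))}\}\psi(y)a_1(y)\,d\xi(y),\\
&a_2(x)=1+\frac12\int_x^\infty\{1-e^{-2(\xi(y)-\xi(x))}\}\psi(y)a_2(y)\,d\xi(y).
\end{split}
\]
Let $2c$ be the supremum of $|1-e^{-v}|$ over $|\arg v|\leqq|\varphi|$. Let
$\mathcal V_1$ and $\mathcal V_2$ be the integrals of $|\psi\,d\xi|$ over
$(0,x)$ and $(x,\infty)$. Iteration gives $|a_j-1|\leqq e^{c\mathcal V_j}-1$.
Comparing the behavior at $0$ and at $\infty$, respectively, we find
\[
I_\nu(x)=\frac{e^{\xi-B(\nu)}}{\sqrt{2\pi p}}a_1(x),\qquad
K_\nu(x)=\sqrt{\frac\pi{2p}}e^{-\xi}a_2(x).
\]
Here $\varGamma(1+\nu)=\sqrt{2\pi}\,\nu^{\nu+1/2}e^{-\nu+B(\nu)}$. By Binet's
formula, $B$ is the Laplace transform of a function with values in $[0,1/12]$,
so $|B(\nu)|\leqq1/12\sigma$. We claim that
\[
\mathcal V:=\mathcal V_1+\mathcal V_2
=\frac1{8r}\int_0^\infty\frac{|t-4e^{2i\varphi}|}{|t+e^{2i\varphi}|^{5/2}}dt
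\]
satisfies $c\mathcal V<0.475$. By Lemma \ref{L4} we have $1/\sigma\leqq1.587$.
Granting the claim, and using the convexity of $-\log(2-e^t)$, we obtain
\[
|B(\nu)|+|\log a_1|+|\log a_2|\leqq\frac{1.587}{12}-\log(2-e^{0.475})<1.07.
\]
The function $-B+\log a_1-\log a_2$ differs from $E$ by a constant in
$2\pi i\mathbb Z$. This constant is $0$, because $E\to0$ as $x\to\infty$. It
remains to prove the claim.

Let $|\varphi|\leqq\pi/4$. Then $|t+e^{2i\varphi}|^2\geqq1+t^2$ and
$|t-4e^{2i\varphi}|\leqq3+\sqrt{1+t^2}$, so
\[
8r\mathcal V\leqq\frac{\sqrt\pi}2\biggl\{
\frac{\varGamma(1/4)}{\varGamma(3/4)}
+\frac{3\varGamma(3/4)}{\varGamma(5/4)}\biggr\}<6.22.
\]
Since $1/r\leqq1.122$, we get $\mathcal V<0.873$. For $v=a+ib$ with
$|b|\leqq a$, the number $|1-e^{-v}|^2=1+e^{-2a}-2e^{-a}\cos b$ is at most $1$
if $|b|\leqq\pi/3$, at most $1+e^{-2\pi/3}$ if $\pi/3\leqq|b|\leqq\pi/2$, and at
most $1+e^{-\pi}+\sqrt2e^{-3\pi/4}$ otherwise. Hence $c<0.543$, and the claim
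holds.

Let $\varphi<-\pi/4$. We use $c\leqq1$ and $|t-4e^{2i\varphi}|\leqq t+4$.
Putting $t=e^{2v}$ and symmetrizing in $v$, we get
\[
8r\mathcal V\leqq\frac1{2\sqrt2}\int_{-\infty}^\infty
\frac{\cosh(v/2)(2\cosh v+3)}{(\sinh^2v+\cos^2\varphi)^{5/4}}dv.
\]
The numerator is at most $5\cosh^{3/2}v$. With $\sinh v=u\cos\varphi$ we have
$\cosh^{1/2}v\leqq(1+u^2)^{1/4}$, so the integral is at most
$5\pi\cos^{-3/2}\varphi$. By Lemma \ref{L4} (3), $r\cos^{3/2}\varphi\geqq\pi/2$.
Hence $\mathcal V\leqq5/(8\sqrt2)<0.45$.
\end{proof}

Lemma \ref{L5} is of no use near $\varphi=\pi/2$, where $\mathcal C_k$
approaches the origin. There we use \eqref{theta}. Let $\{t\}$ be the fractional
part of $t$. Stieltjes' formula (cf. \cite[Chapter 8]{O}) reads
\[
\log\varGamma(1+\nu)=\Bigl(\nu+\frac12\Bigr)\log\nu-\nu+\frac12\log2\pi
+\int_0^\infty\frac{1/2-\{t\}}{t+\nu}dt,\quad|\arg\nu|<\pi.
\]
Applying it to $\pm\nu$, we get for $\IM\nu>0$
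\begin{equation}
\frac1{2i}\log\frac{\varGamma(1+\nu)}{\varGamma(1-\nu)}=\zeta\log\zeta-\zeta+M,
\qquad M=\int_0^\infty\frac{\zeta\{t\}}{t^2+\zeta^2}dt.
\label{M}
\end{equation}

\begin{lemma}\label{L6}
Let $\nu=\nu_k(xe^{-i\pi})$, $\varphi\geqq\pi/4$ and $\ell=\min\{1,r\}$. Then
\begin{equation}
\varPhi(x)+M+\delta=\pi k\quad\text{with}\quad
|\delta|\leqq\frac{\ell\sin\varphi\cos\varphi}9.
\label{quant2}
\end{equation}
\end{lemma}

\begin{proof}
The function $y=xf_\nu'/f_\nu=\sum_{n\geqq1}c_nx^{2n}$ satisfies
$xy'+2\nu y+y^2=x^2$, that is,
\[
c_1=\frac1{2(1+\nu)},\qquad
c_n=-\frac1{2(n+\nu)}\sum_{j=1}^{n-1}c_jc_{n-j}.
\]
Thus $c_n$ is, up to sign, a sum of $T_n=\frac1n\binom{2n-2}{n-1}$ products of
$2n-1$ factors $1/2(j+\nu)$ with $1\leqq j\leqq n$. Replacing every factor by
$1/2\nu$ gives the coefficient $d_n$ of $x^{2n}$ in $p-\nu$, which solves
$2\nu y+y^2=x^2$. Since $|j\pm\nu|\geqq\max\{\tau,j\tau/r\}$, all the factors
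are at most $1/2\tau$ in modulus, and each replacement changes a factor by at
most $n\ell/2r\tau$. As $(2n-1)T_n\leqq4^{n-1}$, we obtain
\[
|c_n-d_n|\leqq\frac{n\ell}{2r\tau^{2n-1}},\qquad|d_n|\leqq\frac1{2r^{2n-1}}.
\]
The same holds for $-\nu$, with $-d_n$ in place of $d_n$. Put $X=x^2/\tau^2$.
If $X<1$, we integrate $y/x$ and get
\[
|\log f_{\pm\nu}(x)\mp\nu\omega|\leqq\frac{\ell\sin\varphi}4\frac X{1-X},
\qquad|\omega|\leqq\frac14\frac X{1-X}.
\]
Set $\delta=(1/2i)\log(f_{-\nu}/f_\nu)+\zeta\omega$. By \eqref{theta},
\eqref{Phi} and \eqref{M} we have
$\varTheta(\nu,xe^{-i\pi})=\varPhi(x)+M+\delta$.

The arc $\varphi\geqq\pi/4$ of $\mathcal C_k$ corresponds to an interval
$0<x\leqq x_1$. By \eqref{start} the inequality
\begin{equation}
X\leqq\frac{\cos\varphi}3
\label{boot}
\end{equation}
holds for small $x$, and there $\varTheta=\pi k$. Let $(0,x_2]$ be the largest
subinterval on which \eqref{boot} holds. On it we have $X<1/4$ and
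$\varTheta=\pi k$. So \eqref{quant2} holds there, and
$|\omega|\leqq(\cos\varphi)/9$. It suffices to show that \eqref{boot} is strict
at $x_2$, for then $x_2=x_1$.

We have $|\omega|+|\delta/\zeta|<0.16$, and \eqref{Phi} gives
\[
\log\frac{2r}x-1+i\Bigl(\varphi+\frac\pi2\Bigr)=Q+\omega-\frac\delta\zeta,
\qquad Q=\frac{\pi k-M}\zeta=\int_0^\infty\frac{2k-\{t\}}{t^2-\nu^2}dt.
\]
For $\pi/4\leqq\varphi<\pi/2$ the real and imaginary parts of $1/(t^2-\nu^2)$
are non-negative. Their integrals are $(\pi/2r)\sin\varphi$ and
$(\pi/2r)\cos\varphi$. Hence $\RE Q\geqq\frac12\tan\varphi\,\IM Q$. Since
$\IM Q>3\pi/4-0.16>2$, we obtain $\log(2r/x)\geqq0.84+\tan\varphi$. Therefore
\[
\frac X{\cos\varphi}\leqq\frac{8e^{-1.68-2\tan\varphi}}{\cos\varphi}
\leqq8\sqrt2\,e^{-3.68}<0.29<\frac13.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\nu=\nu_k(xe^{-i\pi})$. Suppose first that $\varphi\leqq\pi/4$ and
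$\varLambda(\nu)\geqq1$. In \eqref{proj} we have $|\alpha|\leqq\pi/4$. This is
clear for $|\varphi|\leqq\pi/4$. For $\varphi<-\pi/4$, \eqref{quant} and
Lemma \ref{L5} give $|\IM\varPhi(x)|<0.55$, so that $x$ and $x_*$ both exceed
$x_0$ by Lemma \ref{L4} (3). Consequently
\[
\pi\Bigl|\varLambda(\nu)-k+\frac14\Bigr|\leqq\frac{|E|}{2\cos\alpha}
<\frac{1.1}{\sqrt2}<\frac\pi4,
\]
that is, $k-1/2<\varLambda(\nu)<k$. For $k=1$ this contradicts
$\varLambda\geqq1$, so $0<\varLambda<1$ on the arc $\varphi\leqq\pi/4$ of
$\mathcal C_1$. For $k\geqq2$ the part of the arc on which $\varLambda\geqq1$ is
closed, is open by what we have just shown, and contains $2k-1/2$. Hence it is
the whole arc.

Next let $\varphi\geqq\pi/4$. By \eqref{proj} and \eqref{quant2},
\[
\pi\{k-\varLambda(\nu)\}=L_\alpha(M)+L_\alpha(\delta),\qquad
|L_\alpha(\delta)|\leqq\frac{\ell\sin\varphi}9,
\]
where $0\leqq\alpha\leqq\varphi$. With
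$\theta=\tan\alpha/\tan\varphi\in[0,1]$ we have
$L_\alpha(M)=\int_0^\infty\{t\}g(t)dt$, where
\[
g(t)=L_\alpha\Bigl(\frac\zeta{t^2+\zeta^2}\Bigr)
=\tau\frac{(1-\theta)t^2+(1+\theta)r^2}{|t^2-\nu^2|^2}
\geqq g_0(t):=\frac{\tau r^2}{(t^2+r^2)^2},
\]
and $\int_0^\infty g(t)dt=\pi/2$. The function $g_0$ is decreasing. On every
interval $(0,T)$ the integrals of $\{t\}$ and of $1-\{t\}$ are not less than
that of $\min\{t,1/2\}$. Hence both $L_\alpha(M)$ and $\pi/2-L_\alpha(M)$ are at
least
\[
\int_0^\infty\min\Bigl\{t,\frac12\Bigr\}g_0(t)dt
\geqq\frac{\ell\sin\varphi}2\int_0^1\frac{u\,du}{(1+u^2)^2}
=\frac{\ell\sin\varphi}8.
\]
This exceeds $|L_\alpha(\delta)|$, and we conclude that
$k-1/2<\varLambda(\nu)<k$.

As $\varphi\uparrow\pi/2$ we have $r\to0$, and hence $L_\alpha(\delta)\to0$.
Since $g(t)\leqq4r/(t^2+r^2)$ and $\{t\}\leqq\min\{t,1\}$, we also have
$L_\alpha(M)\to0$. Thus $\varLambda(\nu)\to k$, and (1) is proved.

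Since $\varLambda$ is positive and homogeneous, (1) shows that
$r>r_k(\varphi)$ whenever $\varLambda(\nu)\geqq k$. It also shows that
$r\geqq r_k(\varphi)$ implies $\varLambda(\nu)>k-1$, and implies
$\varLambda(\nu)>k-1/2$ if $k\geqq2$. The inequalities in (2) now follow from
Theorem \ref{T3}. If $\varphi$ is close to $\pi/2$ and $r$ is slightly less
than $r_k(\varphi)$, then $n(\nu)=k-1$ while $\varLambda(\nu)$ is as close to
$k$ as we please. So the constant $1$ is best possible.
\end{proof}

\begin{remark}
Theorems \ref{T3} and \ref{T4} give $\varLambda(e^{i\varphi})\cos\varphi\to1$
as $\varphi\uparrow\pi/2$. Together with Lemma \ref{L4} (1), this shows that
for fixed $\tau\neq0$
\[
N(\sigma+i\tau)=\frac{\tau^2}\sigma\{1+o(1)\},\quad\sigma\downarrow0.
\]
This is the rate at which the finite sum in Theorem \ref{T1} turns into an
infinite one.
\end{remark}

\begin{remark}
For $0\leqq\varphi<\pi/2$ the numbers $r_k(\varphi)$ are the critical values
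observed in \cite{FS2}. The computations there also suggest that $r_k$ is
decreasing on this interval. We do not prove this.
\end{remark}

\end{document}
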